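\documentclass[reqno, 12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propos}[thm]{Proposition}

\def\cX{{\mathcal X}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\vep{{\varepsilon}}
\def\tzeta{{\tilde\zeta}}
\def\had{{\textsc{had}}}
\def\head#1{\medskip\noindent{\bf #1.}\ }

\begin{document}

\centerline{\Large Invariant measures of the multiclass Hammersley process}
\centerline{\Large from one reversible queue}

\vskip1truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract:}
Ferrari and Martin proved that the output of Poisson queues in tandem is an
invariant measure for the multiclass Hammersley-Aldous-Diaconis process. We give
a short proof. Cut time into slices and let the points of each slice act all at
once. Each step is then a queue run from right to left. Computing two minima
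shows that this step can be exchanged with an ordinary queue, and reversibility
of the $M/M/1$ queue shows that the exchange preserves the law. Thin slices
reproduce the original process exactly on bounded intervals. The proof needs no
multi-line process, generator computation or time reversal of the particle
system, and it does not assume the one-class case.

\head{AMS-Classification} 60K35 60K25 90B22

\section{The process and its invariant measures}
\label{s1}

A \emph{configuration} is a locally finite subset $\eta$ of $\R$. We identify it
with its right-continuous counting function, defined up to an additive constant
by $\eta(y)-\eta(x)=|\eta\cap(x,y]|$. Disjoint unions correspond to sums. The
limit of $\eta(y)/y$ as $y\to+\infty$, if it exists, is the \emph{right density}
of $\eta$. The state space $\cX$ consists of the configurations with
$|\eta\cap[0,y]|^2/y\to\infty$.

Let $\omega$ be a rate-1 Poisson process of \emph{points} in
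$\R\times(0,\infty)$. In the \emph{Hammersley-Aldous-Diaconis (\had) process}
\cite{H72,AD95}, a point $(r,t)$ moves to $r$, at time $t$, the nearest particle
on the left of $r$. On the whole line this Markov process is constructed by the
formula
\begin{equation}
  \label{had}
  \eta_t(x)=\min_{y\ge x}\,\{\eta(y)-L_t(x,y)\},
\end{equation}
where $L_t(x,y)$ is the largest number of points of $\omega$ in
$(x,y]\times(0,t]$ whose positions decrease as their times increase. See
\cite{AD95,Sep96} or \cite[Section 4]{CP12}, where space is reflected.

\head{Coupling and classes}
The \emph{coupled process} applies \eqref{had}, with the same $\omega$, to every
coordinate of $\eta=(\eta^1,\dots,\eta^n)$. It preserves the inclusions
$\eta^1\subset\dots\subset\eta^n$. For such nested $\eta$ put
$(R\eta)^k=\eta^k\setminus\eta^{k-1}$, with $\eta^0=\emptyset$. The
\emph{multiclass process} is $R\eta_t$. Since $R$ is invertible, the two
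processes are equivalent.

\head{Queues in tandem}
Let $A$ (arrivals) and $S$ (services) be disjoint configurations such that
$Z=A-S$ tends to $\mp\infty$ at $\pm\infty$. The queue length is
$Q(x)=Z(x)-\inf_{y\le x}Z(y)$. A service is \emph{unused} if it finds the queue
empty, that is, if $Z$ reaches a new minimum there. The other services are the
\emph{departures}. Their counting function is thus $S(x)+\inf_{y\le x}Z(y)$, or
\begin{equation}
  \label{D}
  D_SA(x)=\inf_{y\le x}\,\{A(y)+S(x)-S(y)\}.
\end{equation}
As sets, $D_SA\subset S$, and $D_SA$ increases with $A$ because $Q$ does.

Fix $0<\rho^1<\dots<\rho^n$. Let $\nu$ be the law of
$\alpha=(\alpha^1,\dots,\alpha^n)$, where the $\alpha^k$ are independent Poisson
processes of rates $\rho^k$. Define $C\alpha$ by
\begin{equation}
  \label{C}
  (C\alpha)^k=D_{\alpha^n}\cdots D_{\alpha^{k+1}}\alpha^k\quad(k<n),
  \qquad (C\alpha)^n=\alpha^n,
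\end{equation}
and put $M=RC$. The coordinates of $C\alpha$ are nested. By Burke's theorem,
which is part of Lemma \ref{burke} below, the $k$th one is a Poisson process of
rate $\rho^k$. The following is the main theorem of Ferrari and Martin
\cite[Theorem 1]{FM09}.

\begin{thm}
  \label{main}
  The law $C\nu$ of $C\alpha$ is invariant for the coupled process.
  Equivalently, the law $M\nu$ of $M\alpha$ is invariant for the multiclass
  process.
\end{thm}

\head{Uniqueness}
The measure $C\nu$ is ergodic under translations, being a translation-covariant
image of $\nu$. So the next result contains Theorem 2 of \cite{FM09}. It is not
used in the proof of Theorem \ref{main}, and we prove it in Section \ref{s4} for
completeness.

\begin{thm}
  \label{uniq}
  Start the coupled process from any law under which the $k$th coordinate has
  right density $\rho^k$ almost surely, for each $k$. On every bounded interval,
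  its law at time $t$ converges to $C\nu$ in total variation as $t\to\infty$. In
  particular $C\nu$ is the only invariant measure with these densities. The same
  holds for the multiclass process and $M\nu$, with densities
  $\rho^k-\rho^{k-1}$, where $\rho^0=0$.
\end{thm}

\head{Sliced process}
For a configuration $B$ define
\begin{equation}
  \label{T}
  T_B\eta(x)=\inf_{y\ge x}\,\{\eta(y)+B(x)-B(y)\}.
\end{equation}
This is \eqref{D} with the inequality reversed. If $B=\{r\}$ and $u$ is the
nearest particle on the left of $r\notin\eta$, then $T_B$ lowers the counting
function by one on $[u,r)$, which is the \had{} jump from $u$ to $r$. In general
$T_B$ can be pictured as a queue run from right to left, in which each element
of $B$ replaces the particle of $\eta$ that serves it. The operators $T_B$ and
$D_S$ commute with adding constants and do not depend on the constants chosen
for $B$ and $S$. They act on tuples coordinate by coordinate.

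Given $t>0$ and $m\ge1$, let $B_j$ be the set of positions of the points of
$\omega$ with times in $((j-1)t/m,\,jt/m]$. The sets $B_1,\dots,B_m$ are
independent Poisson processes of rate $t/m$. The \emph{sliced process} at time
$t$ is
\[
  \eta_{t,m}=T_{B_m}\cdots T_{B_1}\eta .
\]
We prove the next two statements in Sections \ref{s2} and \ref{s3}.

\begin{propos}
  \label{step}
  If $\eta$ has law $C\nu$ and $B$ is an independent Poisson process of rate
  $b\in(0,\rho^1)$, then $T_B\eta$ has law $C\nu$.
\end{propos}

\begin{propos}
  \label{slice}
  Let the configuration $\eta$ have right density greater than $t$. Almost
  surely, for every $a>0$, the functions $\eta_{t,m}$ and $\eta_t$ coincide on
  $[-a,a]$ for all large $m$.
\end{propos}

Theorem \ref{main} follows. Indeed, take $\eta$ with law $C\nu$ and $t<\rho^1$.
By Proposition \ref{step}, every $\eta_{t,m}$ has law $C\nu$. By Proposition
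\ref{slice}, applied to each coordinate, so does $\eta_t$. The Markov property
extends this to all $t$.

\head{Earlier work}
The construction \eqref{C} goes back to Angel \cite{Angel} for the exclusion
process with two classes, and to Ferrari and Martin \cite{FM07} for $n$ classes.
The proof of Theorem \ref{main} in \cite{FM09}, like its lattice version
\cite{FM06}, builds an auxiliary multi-line process. It reverses that process in
time by a generator computation, which also gives the theorem of Cator and
Groeneboom \cite{CG} on dual points. It then checks, case by case, that $C$
carries one jump of the multi-line process to one jump of the coupled process.
Both steps concern single jumps, while infinitely many jumps occur in any time
interval and $C$ is not local.

We keep from \cite{FM09} the plan of passing the noise through one line at a
time; the set $X$ in Section \ref{s2} plays the part of the dual points. The
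saving comes from slicing first. A slice and a line are then objects of the same
kind, and one $M/M/1$ queue handles both, on all of $\R$ at once. The only limit
left is Proposition \ref{slice}, which does not involve $C$.

The ingredients have close precedents. Lemma \ref{burke} is a known extension
\cite{OY} of Burke's theorem \cite{Burke}, proved by Reich's reversibility
argument \cite{Reich}. Lemma \ref{swap} is a variant, with one server reversed,
of the pathwise form \cite{TW} of Weber's interchangeability theorem
\cite{Weber}. Martin and Prabhakar \cite{MP} used interchangeability to show that
$M\nu$ is a fixed point of a priority queue. Related identities appear for Pitman
transforms \cite{BBO} and in exponential last-passage percolation
\cite{FS,BEMSS}. The iterates of $T_B$ form last-passage percolation on Poisson
lines, whose jointly invariant measures are discussed in \cite{BSS}; Gerin
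\cite{Gerin} uses the $M/M/1$ queue to prove one-class stationarity for a
semi-discrete Hammersley process. Our contribution is the route to Theorem
\ref{main} through Propositions \ref{step} and \ref{slice}.

\section{One slice and one queue}
\label{s2}

Take a stationary $M/M/1$ queue with arrival rate $b$ and service rate $\rho>b$.
Call $Q$ its length, $X$ its arrivals, $Y$ its departures and $U$ its unused
services. By definition, $X$ and $Y\cup U$ are independent Poisson processes of
rates $b$ and $\rho$.

\begin{lemma}
  \label{burke}
  $Y$ and $X\cup U$ are also independent Poisson processes of rates $b$ and
  $\rho$.
\end{lemma}

\begin{proof}
$Q$ is a stationary birth and death chain, so it is reversible. Given $Q$, the set
$U$ is a Poisson process of rate $\rho$ on $\{x:Q(x)=0\}$. Hence the reflection
$x\mapsto-x$ preserves the law of $(Q,U)$. It exchanges the upward jumps $X$ of
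$Q$ with the downward jumps $Y$. So $(Y,X\cup U)$ has the law of the reflection of
$(X,Y\cup U)$, which is a pair of independent Poisson processes.
\end{proof}

Choose the constants in the counting functions so that $Q=X-Y$.

\begin{lemma}
  \label{swap}
  Almost surely $T_Y(X+U)=Y+U$ and, for every function $N:\R\to\R$,
  \[
    T_Y\,D_{X+U}\,N=D_{Y+U}\,T_X\,N .
  \]
\end{lemma}

\begin{proof}
For every $w\in\R$,
\begin{equation}
  \label{mins}
  \inf_{z\ge w}\,(Q+U)(z)=U(w),\qquad \inf_{z\le w}\,(Q-U)(z)=-U(w).
\end{equation}
In both cases ``$\ge$'' holds because $Q\ge0$ and $U$ is nondecreasing. The first
bound is attained at the first $z\ge w$ with $Q(z)=0$, since no service in $(w,z]$
is unused. The second is attained at the last unused service $z\le w$.

The first identity in \eqref{mins} gives
$T_Y(X+U)(x)=Y(x)+\inf_{z\ge x}(Q+U)(z)=Y(x)+U(x)$. Next, substitute the
definitions \eqref{D} and \eqref{T}, and take the infimum over the intermediate
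variable $z$ first:
\begin{align*}
  T_YD_{X+U}N(x)&=\inf_{y\in\R}\Bigl\{N(y)+Y(x)-X(y)-U(y)
     +\inf_{z\ge x\vee y}(Q+U)(z)\Bigr\},\\
  D_{Y+U}T_XN(x)&=\inf_{y\in\R}\Bigl\{N(y)+Y(x)-X(y)+U(x)
     +\inf_{z\le x\wedge y}(Q-U)(z)\Bigr\}.
\end{align*}
These are equal by \eqref{mins}, since $U(x\vee y)-U(y)=U(x)-U(x\wedge y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
We use induction on $n$, starting from the empty tuple at $n=0$. By \eqref{C},
$C\nu$ is the law of
\[
  \eta=(D_S\zeta,\,S),
\]
where $\zeta=C(\alpha^1,\dots,\alpha^{n-1})$ and $S$ is an independent Poisson
process of rate $\rho^n$. Take the queue above with $\rho=\rho^n$, independent of
$\zeta$. By Lemma \ref{burke} we may realize $(B,S)$ as $(Y,X+U)$. Lemma
\ref{swap} then gives
\[
  T_B\eta=(D_{S'}\zeta',\,S'),\qquad\text{where }\ \zeta'=T_X\zeta,\quad S'=Y+U .
\]
Now $\zeta$, $X$ and $S'$ are independent, and $X$ and $S'$ are Poisson of rates
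$b$ and $\rho^n$. By the induction hypothesis $\zeta'$ has the law of $\zeta$. So
$(\zeta',S')$ has the law of $(\zeta,S)$, and $T_B\eta$ has the law of $\eta$.
\end{proof}

\section{Sliced and continuous-time processes}
\label{s3}

\begin{proof}[Proof of Proposition \ref{slice}]
Iterating \eqref{T} gives $\eta_{t,m}(x)=\inf_{y\ge x}\{\eta(y)-L_{t,m}(x,y)\}$,
where
\begin{equation}
  \label{Lm}
  L_{t,m}(x,y)=\max_{y=y_0\ge\dots\ge y_m=x}\ \sum_{j=1}^m|B_j\cap(y_j,y_{j-1}]| .
\end{equation}
Both $L_{t,m}(x,y)$ and $L_t(x,y)$ are at most $|B\cap(x,y]|$, where
$B=B_1\cup\dots\cup B_m$. The set $B$ does not depend on $m$ and is a Poisson
process of rate $t$, so $\eta(y)-B(y)\to\infty$ as $y\to\infty$. Choose $K>a$
such that
\[
  \eta(y)-|B\cap(-a,y]|>\eta(a)\qquad\text{for all } y>K .
\]
For $x\in[-a,a]$, every $y>K$ then gives a larger value than $y=x$, both in
\eqref{had} and in the formula for $\eta_{t,m}(x)$. So only $y\le K$ matters, for
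all $m$ at once.

The rectangle $(-a,K]\times(0,t]$ contains finitely many points, with distinct
times. For large $m$ they lie in different slices. Then, for $-a\le x\le y\le K$,
the sets of points that \eqref{Lm} can collect are those in $(x,y]\times(0,t]$
whose positions decrease as their times increase. Thus $L_{t,m}(x,y)=L_t(x,y)$,
and $\eta_{t,m}=\eta_t$ on $[-a,a]$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Uniqueness and convergence}
\label{s4}

The argument in this section is not new: it is the comparison of exit points of
Cator and Pimentel \cite{CP12,CP15}. Its one outside input is the law of large
numbers for increasing sequences \cite{H72,AD95}. If $\ell(y,s)$ is the largest
number of points of $\omega$ in $(0,y]\times(0,s]$ increasing in both coordinates,
then for each $u>0$, almost surely, $\ell(us,s)/s\to2\sqrt u$ as $s\to\infty$.

\begin{propos}
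  \label{order}
  Let $\zeta$ and $\tzeta$ have right densities $0<\lambda<\tilde\lambda$, and run
  both with the same $\omega$. For each bounded interval $I$,
  $\P(\zeta_t\cap I\subset\tzeta_t)\to1$ as $t\to\infty$.
\end{propos}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $\zeta$ have the given initial law and let $\eta$ have law $C\nu$. For small
$\vep>0$, let $(\eta^{1-},\eta^{1+},\dots,\eta^{n-},\eta^{n+})$ have the law of
Theorem \ref{main} for the $2n$ densities $\rho^k\pm\vep$. Run all of them with
one independent $\omega$. By Proposition \ref{order}, with probability tending to
one, both $\zeta^k_t$ and $\eta^k_t$ lie between $\eta^{k-}_t$ and $\eta^{k+}_t$
on $I$, for every $k$. By Theorem \ref{main}, $\eta^{k+}_t\setminus\eta^{k-}_t$
has on average $2\vep|I|$ particles in $I$. Therefore
\[
  \limsup_{t\to\infty}\P(\zeta_t\ne\eta_t\text{ on }I)\le2n\vep|I| .
\]
Since $\eta_t$ has law $C\nu$ and $\vep$ is arbitrary, the claim for the coupled
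process follows. Applying $R$ gives the multiclass version.
\end{proof}

\begin{proof}[Proof of Proposition \ref{order}]
By translation we may take $I=(0,a]$. We first note that, almost surely,
\[
  \sup_{y\ge0}\frac{|\ell(y,t)-2\sqrt{yt}|}{y+t}\longrightarrow0
  \qquad(t\to\infty).
\]
For $y\le Kt$ this follows from the law of large numbers and monotonicity in $y$.
For $y\ge Kt$ we have $\ell(y,t)\le\ell(y,y/K)$, so both terms of the numerator are
at most $(2/\sqrt K+o(1))y$; and $K$ is arbitrary.

Reflecting time shows that $L_t(0,\cdot)$ has the law of $\ell(\cdot,t)$. Also
$0\le L_t(0,y)-L_t(x,y)\le L_t(0,a)$ for $x\in[0,a]$ and $y\ge x$. Hence, in
probability and uniformly in such $x$ and $y$,
\[
  \zeta(y)-L_t(x,y)=\lambda y-2\sqrt{yt}+o(y+t).
\]
The function $\lambda u-2\sqrt u$ has a unique minimum, at $u=\lambda^{-2}$, and
grows linearly. So all minimizers in \eqref{had} for $\zeta$ and $x\in[0,a]$ equal
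$(\lambda^{-2}+o(1))t$ in probability. Those for $\tzeta$ equal
$(\tilde\lambda^{-2}+o(1))t$.

With probability tending to one, then, for all $x<x'$ in $[0,a]$, minimizers $y$
for $\zeta_t(x)$ and $\tilde y$ for $\tzeta_t(x')$ satisfy $x'\le\tilde y\le y$.
On this event
\[
  \zeta_t(x')-\zeta_t(x)\le L_t(x,y)-L_t(x',y)
  \le L_t(x,\tilde y)-L_t(x',\tilde y)\le\tzeta_t(x')-\tzeta_t(x).
\]
The outer inequalities come from \eqref{had}. For the middle one, take $m$ so
large that $L_{t,m}=L_t$ between $x$ and $y$, and take optimal sequences in
\eqref{Lm} from $y$ to $x$ and from $\tilde y$ to $x'$. Their termwise maximum and
minimum go from $y$ to $x'$ and from $\tilde y$ to $x$, and together collect the
same total. Thus $\tzeta_t$ has at least as many particles as $\zeta_t$ in every
$(x,x']\subset I$, which gives the inclusion.
\end{proof}

\end{document}
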